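# A short proof that rooted cluster morphisms induce morphisms of abstract cluster structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Grabowski and Gratz's *Abstract cluster structures* says that a consistently positive rooted cluster morphism induces a morphism of abstract cluster structures. We prove this from the definitions by one short induction. The original statement also gives a formula for the induced morphism. One component of that formula can fail when a mutable variable is specialised and two frozen variables are identified. We determine exactly when the formula holds, and our construction supplies the unique correction in the remaining cases.

## 1. Previous work and what is new

Assem, Dupont and Schiffler [ADS] introduced rooted cluster morphisms. Gratz [Gz] characterised those without specialisations combinatorially. Grabowski and Gratz [GG] attach an *abstract cluster structure* to each cluster algebra. Their main theorem [GG, Theorem 7.15] asserts that every consistently positive rooted cluster morphism $f$ induces a morphism $(F,\chi,\alpha)$ of these structures. At every seed, $\chi$ and $\alpha$ are said to be the linearisations of the map that $f$ induces on labels.

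Theirs is the only proof I know. It first transports labels and mutation sequences along the exchange tree [GG, §7.1]. It then proves a sign dichotomy for exchange monomials and an injectivity lemma [GG, Lemmas 7.13 and 7.14]. Finally it checks naturality by cases at the initial seed, and treats other seeds by shifting the initial seed.

This note contributes two things.

1. **A shorter proof.** We carry the identity $\alpha B=B'\chi$ along the exchange tree. Its rows give the naturality of $\chi$. Its columns, with the exchange relation, give the naturality of $\alpha$. These two facts give the identity at the next seed. No sign dichotomy is needed, and no separate argument that positivity survives a change of initial seed. Fixed labels replace the constructions of [GG, §7.1]. We use no lemma of [GG], and no cluster theory beyond the elementary properties of mutation recalled in §2.

2. **A sharp statement.** The morphism exists under exactly the hypotheses of [GG], with the stated $F$ and $\chi$. The stated formula for $\alpha$ is false in general (Example 2). We prove it in every case in which it is true, and correct it in all others.

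The proof allows arbitrary specialisations, infinite rank and skew-symmetrizable matrices.

## 2. Definitions and statement

Write $\mathbb Z^{(I)}$ for the free abelian group with basis $(e_i)_{i\in I}$. Put $[a]_+=\max(a,0)$, applied to vectors coordinatewise, so that $v=[v]_+-[-v]_+$. Write $x^v=\prod_i x_i^{v_i}$.

### Seeds

Let $I$ be a countable set of labels and $J\subseteq I$ the set of mutable labels. An *exchange matrix* is a linear map $B\colon\mathbb Z^{(J)}\to\mathbb Z^{(I)}$, with columns $b_k$ and entries $b_{ik}$, whose $J\times J$ part is skew-symmetrizable. In particular $b_{kk}=0$, and $b_{jk}=0$ if and only if $b_{kj}=0$.

For $k\in J$ and a sign $\varepsilon$, define operators on $\mathbb Z^{(I)}$ and $\mathbb Z^{(J)}$ by

$$
A^\varepsilon v=v+v_k\bigl([\varepsilon b_k]_+-2e_k\bigr),\qquad
X^\varepsilon e_j=e_j+\bigl([-\varepsilon b_{kj}]_+-2\delta_{jk}\bigr)e_k. \tag{1}
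$$

Both are involutions, because $b_{kk}=0$. The matrix $A^\varepsilon BX^\varepsilon$ has $k$-th column $-b_k$. For $j\ne k$, its $j$-th column is

$$
b_j+[-\varepsilon b_{kj}]_+\,b_k+b_{kj}\bigl([\varepsilon b_k]_+-2e_k\bigr).
$$

This is independent of $\varepsilon$. It is the usual mutation of $B$ at $k$, and is again an exchange matrix [FZ].

Fix a field $\mathbb K$ and indeterminates $(x_i)_{i\in I}$. To each word $t$ in the alphabet $J$, attach a matrix $B_t$ and a cluster $x_t=(x_{i;t})_{i\in I}$. The empty word $\varnothing$ carries $B$ and $(x_i)$. For $k\in J$, set $x_{i;tk}=x_{i;t}$ when $i\neq k$, and

$$
B_{tk}=A^\varepsilon B_tX^\varepsilon,\qquad
x_{k;t}\,x_{k;tk}=x_t^{[b_k]_+}+x_t^{[-b_k]_+}. \tag{2}
$$

Here $A^\varepsilon$, $X^\varepsilon$ and $b_k$ are formed from $B_t$. Each cluster is algebraically independent over $\mathbb K$. (In characteristic 2, zero columns must be excluded for mutation to be invertible.) The *cluster algebra* $C$ is the $\mathbb K$-algebra generated by all the $x_{i;t}$ and the inverses of any chosen frozen variables.

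### The abstract cluster structure

Let $\mathcal E$ be the free category whose objects are the words $t$, with two generating arrows $k^\pm\colon t\to tk$ for each $t$ and $k$. The abstract cluster structure of $C$ [GG, §4.4] consists of $\mathcal E$ and the following data:

- the covariant functor $\mathcal A$ with $\mathcal At=\mathbb Z^{(I)}$ and $\mathcal Ak^\varepsilon=A^\varepsilon$;
- the contravariant functor $\mathcal X$ with $\mathcal Xt=\mathbb Z^{(J)}$ and $\mathcal Xk^\varepsilon=X^\varepsilon$;
- the maps $B_t\colon\mathcal Xt\to\mathcal At$;
- the coordinate pairing between $\mathcal At$ and $\mathcal Xt$.

Let $C'$ be a second cluster algebra, with primed data and with cluster variables denoted by $y$. A *morphism* of abstract cluster structures [GG, §3.1] consists of a functor $F\colon\mathcal E\to\mathcal E'$ and natural transformations $\chi\colon\mathcal X\to\mathcal X'F^{\mathrm{op}}$ and $\alpha\colon\mathcal A\to\mathcal A'F$ such that

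$$
\alpha_tB_t=B'_{Ft}\,\chi_t\quad\text{for all }t.
$$

No condition is imposed on the pairings.

### Rooted cluster morphisms

Let $\varphi\colon I\to I'\sqcup\{0\}$ satisfy $\varphi(J)\subseteq J'\sqcup\{0\}$. For a word $t$, form $Ft$ by applying $\varphi$ to each letter and deleting zeros. Send the arrow $k^\varepsilon$ to $(\varphi k)^\varepsilon$ if $\varphi k\ne0$, and to the identity otherwise. Since $\mathcal E$ is free, this defines a functor $F$.

A *rooted cluster morphism* with label map $\varphi$ [GG, §7.2] is an algebra homomorphism $f\colon C\to C'$ such that $f(x_i)$ is an integer when $\varphi i=0$, and

$$
f(x_{i;t})=y_{\varphi i;Ft}\quad\text{for all $t$, when }\varphi i\ne0. \tag{3}
$$

Define $P\colon\mathbb Z^{(I)}\to\mathbb Z^{(I')}$ by $Pe_i=e_{\varphi i}$, where $e_0=0$. Let $Q\colon\mathbb Z^{(J)}\to\mathbb Z^{(J')}$ be its restriction. The morphism $f$ is *consistently positive* if $PB=B'Q$ for the initial matrices.

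Split the mutable labels into those that survive and those that are deleted:

$$
L=\{k\in J:\varphi k\neq0\},\qquad D=\{k\in J:\varphi k=0\}.
$$

### Dictionary with [GG]

Our $I,J,B$ are their $\mathcal B,\mathbf{ex},\beta$. As in [GG, §4.2], the lattice $\mathcal At$ is taken to be free on the dual labels. They rename a label at each mutation, and we undo the renaming by their bijections $\mu_{\underline k}$. Their transported map $\varphi_{\underline k}=\mu_{F\underline k}\,\varphi\,\mu_{\underline k}^{-1}$ then becomes $\varphi$.

Their matrices have skew-symmetric $J\times J$ part, so $[-\varepsilon b_{kj}]_+=[\varepsilon b_{jk}]_+$. Hence $A^\varepsilon$ and $X^\varepsilon$ are their $\mu_k^\varepsilon$ and $\bar\mu_k^\varepsilon$. The formulas in their theorem prescribe the functor $F$ above, together with $\chi_t=Q$ and $\alpha_t=P$ for all $t$.

> **Theorem 1.** Let $f\colon C\to C'$ be a consistently positive rooted cluster morphism.
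>
> **(i)** There is a unique morphism of abstract cluster structures $(F,\chi,\alpha)$ with $F$ as above, $\chi_t=Q$ for all $t$, and $\alpha_\varnothing=P$. It satisfies $\alpha_te_i=Pe_i$ for all $t$ and all $i\notin D$.
>
> **(ii)** We have $\alpha_t=P$ for all $t$ if and only if the initial matrix satisfies
> $$b_{ik}=0\quad\text{whenever }k\in D\text{ and }\varphi i\neq0. \tag{S}$$

## 3. Proof of Theorem 1(i)

The maps $A^\varepsilon$ are invertible, so naturality determines $\alpha_{tk}$ from $\alpha_t$. This proves uniqueness.

For existence, first observe that

$$
\varphi^{-1}(\varphi l)=\{l\}\qquad(l\in L). \tag{4}
$$

Indeed, suppose that $i\ne l$ and $\varphi i=\varphi l$. Mutation at $l$ fixes $x_i$, so by (3) mutation at $\varphi l$ fixes $y_{\varphi l}$. The exchange relation then writes $y_{\varphi l}^2$ as a polynomial in the other initial variables, which is impossible.

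We construct $\alpha_t$ by induction on the length of $t$, maintaining three properties:

- **(a)** $\alpha_tB_t=B'_{Ft}Q$;
- **(b)** $\alpha_te_i=Pe_i$ for $i\notin D$;
- **(c)** $(\alpha_tv)_{\varphi l}=v_l$ for all $l\in L$ and $v\in\mathbb Z^{(I)}$.

They hold for $\alpha_\varnothing=P$, by consistent positivity and (4).

Suppose they hold at $t$. For the rest of this section, abbreviate $\alpha_t,B_t,B'_{Ft},x_t,y_{Ft}$ to $\alpha,B,B',x,y$. For $l\in L$, property (c) turns row $\varphi l$ of (a) into

$$
b_{lj}=b'_{\varphi l,\varphi j}\quad(j\in L),\qquad\qquad b_{lj}=0\quad(j\in D). \tag{5}
$$

Fix $k\in J$. Let $A^\varepsilon,X^\varepsilon$ be the operators (1) for $(B,k)$. Let $A'^\varepsilon,X'^\varepsilon$ be those for $(B',\varphi k)$ if $k\in L$, and identity maps if $k\in D$. It suffices to find $\alpha_{tk}$ satisfying (b) and (c), and to verify the naturality equations

$$
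\alpha_{tk}A^\varepsilon=A'^\varepsilon\alpha,\qquad QX^\varepsilon=X'^\varepsilon Q\qquad(\varepsilon=\pm). \tag{6}
$$

Property (a) at $tk$ then follows:

$$
\alpha_{tk}B_{tk}=\alpha_{tk}A^+BX^+=A'^+\alpha BX^+=A'^+B'QX^+=A'^+B'X'^+Q=B'_{F(tk)}Q.
$$

**Case $k\in D$.** Since $Qe_k=0$, we have $QX^\varepsilon=Q$, and (a) gives $\alpha b_k=0$. As $(A^+-A^-)v=v_kb_k$, we may define

$$
\alpha_{tk}=\alpha A^+=\alpha A^-. \tag{7}
$$

Each $A^\varepsilon$ is an involution, so (6) holds. Property (b) persists because $A^\varepsilon$ fixes $e_i$ for $i\ne k$. Property (c) persists because $b_{lk}=0$ for $l\in L$ by (5), so that $(A^\varepsilon v)_l=v_l$.

**Case $k\in L$.** Put $\alpha_{tk}=\alpha$, so that (b) and (c) persist. The equality $QX^\varepsilon=X'^\varepsilon Q$ follows by substituting (4) and (5) into (1).

Write $b=b_k$ and $b'=b'_{\varphi k}$. By (5) and skew-symmetrizability, the support of $b$ avoids $D$. So (b) and (a) give $Pb=\alpha b=b'$, and therefore

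$$
w=P[\varepsilon b]_+-[\varepsilon b']_+
$$

does not depend on $\varepsilon$.

Every label $i$ in the support of $b$ with $\varphi i=0$ is frozen, so $f(x_{i;t})$ is a scalar for such $i$. Apply $f$ to the exchange relation at $k$ and compare with the exchange relation at $\varphi k$. By (3), there are scalars $c_\pm$ with

$$
y^{[b']_+}+y^{[-b']_+}=c_+\,y^{[b']_++w}+c_-\,y^{[-b']_++w}.
$$

The left side is a product of two cluster variables, so it is nonzero. Comparing monomials, the set $\{[b']_+,[-b']_+\}$ is contained in its own translate by $w$. For a finite nonempty subset of a free abelian group, this forces $w=0$.

Thus $\alpha[\varepsilon b]_+=P[\varepsilon b]_+=[\varepsilon b']_+$. Using (b) and (c), we obtain

$$
\alpha A^\varepsilon v=\alpha v+v_k\,\alpha\bigl([\varepsilon b]_+-2e_k\bigr)
=\alpha v+(\alpha v)_{\varphi k}\bigl([\varepsilon b']_+-2e_{\varphi k}\bigr)=A'^\varepsilon\alpha v.
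$$

This proves (6) and completes the induction. Equations (6) give naturality on all generating arrows, and (a) is the remaining axiom of a morphism. ∎

## 4. The formula $\alpha_t=P$

**Proof of Theorem 1(ii).** Suppose that $\alpha_t=P$ for all $t$, and let $k\in D$. Evaluating (7) at $t=\varnothing$ on $e_k$ gives $P[\varepsilon b_k]_+=0$ for both signs. A nonnegative vector in $\ker P$ is supported on $\varphi^{-1}(0)$. This proves (S).

Conversely, let $N\subseteq\ker P$ be the span of the $e_i$ with $\varphi i=0$. Condition (S) says that $B_t\mathbb Z^{(D)}\subseteq N$ for $t=\varnothing$. Suppose this inclusion holds at $t$, and let $k\in J$. Then $X^\varepsilon$ preserves $\mathbb Z^{(D)}$ and $A^\varepsilon$ preserves $N$:

- If $k\in D$, this holds because $e_k\in\mathbb Z^{(D)}$ and $[\varepsilon b_k]_+-2e_k\in N$.
- If $k\in L$, both subgroups are fixed pointwise, by (1) and (5).

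By (2), the inclusion holds at $tk$, and hence at every word. So $PA^\varepsilon=P$ at every step with $k\in D$, and the construction in §3 never changes $\alpha_t$. ∎

Condition (S) is vacuous if no mutable variable is specialised. It also holds if $\varphi$ is injective on $\varphi^{-1}(I')$, since then $\ker P=N$, and $Pb_k=0$ for $k\in D$. By (4), it can therefore fail only if $f$ both specialises a mutable variable and identifies two frozen variables. Such failures occur.

**Example 2.** Let $I=\{1,2,3\}$, $J=\{1\}$ and $b_1=e_2-e_3$. Then

$$
C=\mathbb K\Bigl[x_1,\ \frac{x_2+x_3}{x_1},\ x_2,\ x_3\Bigr]\subseteq\mathbb K[x_1^{\pm1},x_2,x_3].
$$

Let $C'=\mathbb K[y]$, with one frozen label $*$ and no mutable labels. The substitution $x_1\mapsto1$, $x_2\mapsto y$, $x_3\mapsto y$ defines a homomorphism $f\colon C\to C'$. Condition (3) concerns only the two frozen variables, so $f$ is a rooted cluster morphism. It is consistently positive, because $Pb_1=e_*-e_*=0$.

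The functor $F$ sends every arrow to an identity. Naturality of the constant family $\alpha_t=P$ would therefore require $PA^+=P$. But

$$
PA^+e_1=P(e_2-e_1)=e_*\neq0=Pe_1.
$$

So the formula for $\alpha$ in [GG, Theorem 7.15] fails here. The cause is that [GG, Lemma 7.13] is proved for $\varphi k\ne0$ but is also applied when $\varphi k=0$. After one mutation, our rule (7) sends $e_1$ to $e_*$. This is the exponent of the image $2y$ of the new cluster variable.

**Remark 3.** Consistently negative morphisms, those with $PB=-B'Q$, are covered too. Replacing $B'$ by $-B'$ interchanges the two signs in (1), negates every matrix $B'_s$, and changes no cluster variable. Theorem 1 then gives a morphism to the abstract cluster structure of the seed with matrix $-B'$, as anticipated in [GG, Remark 7.16].

## 5. Sources of the ingredients

The product form (2) of matrix mutation appears in [BFZ] and [BZ]. Observation (4) and its proof are due to Gratz [Gz], and are also used in [GG]. Comparing exchange relations under $f$ goes back to [ADS]. Deducing (a) at the next seed from naturality is the last step of the proof in [GG]. Here (a) is also the input from which naturality is derived. Rule (7) is the mutation rule for gradings in [Gb]. Rescaling cluster variables by monomials in frozen variables, as in Example 2, is the idea behind Fraser's quasi-homomorphisms [Fr].
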